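\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\swapnumbers

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sharp Weighted Lorentz Estimates for Square Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1<p<\infty$, $w\in A_p$ and any set $K$ of integers, the intrinsic square function satisfies
\[
\sum_{k\in K}2^{kp}\,w\{G_\alpha f>2^k\}\lesssim [w]_{A_p}\bigl(\phi_p+\#K\bigr)\norm{f}_{L^p(w)}^p ,
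\]
with $\phi_p$ equal to $1$, $1+\log[w]_{A_\infty}$ or $[w]_{A_\infty}^{p/2-1}$ as $p<2$, $p=2$ or $p>2$.
So the factor $\phi_p$ of the sharp weak-type inequality is paid once, and not once for each level.
We deduce the optimal $A_p$ and $A_p$--$A_\infty$ bounds from $L^{p,r}(w)$ to $L^{p,q}(w)$ for all
$0<r\le q\le\infty$, logarithms included. For instance, if $2<p<3$, the weak-type bound $[w]_{A_p}^{1/2}$
holds with target $L^{p,q}(w)$ exactly when $q\ge \frac{2p}{(p-1)(p-2)}$.
\end{abstract}

\maketitle

\section{Introduction}

We ask how far the weighted weak-type inequality for square functions can be strengthened, and at what
cost in the weight. We work with the intrinsic square function of Wilson \cite{W}.

\begin{definition}
For $0<\alpha\le1$, a function $\gamma$ on $\mathbb R^n$ belongs to $C_\alpha$ if it vanishes off the unit ball,
has integral zero, and obeys $|\gamma(x)-\gamma(y)|\le|x-y|^\alpha$. With $\gamma_t(x)=t^{-n}\gamma(x/t)$, put
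\[
A_\alpha f(y,t)=\sup_{\gamma\in C_\alpha}|f*\gamma_t(y)|,\qquad
G_\alpha f(x)^2=\iint_{|y-x|<t}A_\alpha f(y,t)^2\,\frac{dy\,dt}{t^{n+1}} .
\]
\end{definition}

Below, $\avg f_Q$ is the average of $f$ over the axis-parallel cube $Q$, and $M$ is the maximal function
over such cubes.

\begin{definition}
Given $1<p<\infty$ and a weight $w>0$, write $\sigma=w^{1-p'}$ and
\[
[w]_{A_p}=\sup_Q\,\avg w_Q\avg\sigma_Q^{p-1},\qquad
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\one_Q)\,dx .
\]
\end{definition}

One has $1\le[w]_{A_\infty}\lesssim[w]_{A_p}$ and $1\le[\sigma]_{A_\infty}\lesssim[w]_{A_p}^{1/(p-1)}$, see \cite{HP}.
Implied constants depend only on $n$, $\alpha$ and the exponents $p,q,r$. Our first result bounds
any number of level sets at once.

\begin{theorem}\label{t.levels}
Let $1<p<\infty$, $0<\alpha\le1$ and $w\in A_p$. Set $u=[w]_{A_\infty}$ and $v=[\sigma]_{A_\infty}$.
For every $K\subset\mathbb Z$,
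\begin{gather}\label{e.levels}
\sum_{k\in K}2^{kp}\,w\{G_\alpha f>2^k\}\lesssim[w]_{A_p}\bigl(\phi_p+\min\{\#K,v\}\bigr)\norm f_{L^p(w)}^p,\\
\text{where}\quad \phi_p=\phi_p(u,v)=
\begin{cases}
1&1<p<2,\\ \min\{1+\log u,\ v\}&p=2,\\ u^{p/2-1}&2<p<\infty .
\end{cases}\notag
\end{gather}
\end{theorem}

This leads to bounds on the whole Lorentz scale. We take as the quasi-norm of $f$ in $L^{p,q}(w)$ the
$\ell^q(\mathbb Z)$ quasi-norm of the sequence $2^kw\{|f|>2^k\}^{1/p}$.

\begin{theorem}\label{t.lorentz}
In the same setting, let $0<r\le q\le\infty$, and let $d$ be the distance from $\frac1p$ to the interval
$[\frac1q,\frac1r]$. Put $h_p=v$ for $p\ne2$, and $h_2=v+\log u$. Then
\begin{gather*}
\norm{G_\alpha}_{L^{p,r}(w)\to L^{p,q}(w)}\lesssim[w]_{A_p}^{1/p}B(u,v),\\
\text{where}\quad B(u,v)=\bigl(\phi_p^{1/p}+v^{1/\max\{p,q\}}\bigr)\,h_p^{\,d}.
\end{gather*}
\end{theorem}

Both theorems are optimal, whatever the relative size of $u$ and $v$.

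\begin{theorem}\label{t.sharp}
Fix $n,\alpha,p,q,r$ as above. Let $u,v\ge1$ be any two numbers, and $a=\max\{u,v^{p-1}\}$.
There is a weight $w$ on $\mathbb R^n$ with
\begin{equation}\label{e.char}
[w]_{A_p}\lesssim a,\qquad[w]_{A_\infty}\lesssim u,\qquad[\sigma]_{A_\infty}\lesssim v
\end{equation}
and $\norm{G_\alpha}_{L^{p,r}(w)\to L^{p,q}(w)}\gtrsim a^{1/p}B(u,v)$.
Also, for each integer $j\ge1$ there are a weight satisfying \eqref{e.char}, a set $K$ with $\#K=j$, and a
nonzero $f\in L^p(w)$ for which the sum in \eqref{e.levels} is
$\gtrsim a(\phi_p+\min\{j,v\})\norm f_{L^p(w)}^p$.
\end{theorem}

The function $B$ is nondecreasing in each variable, and $B(2u,2v)\lesssim B(u,v)$. Taking
$u\simeq v^{p-1}\simeq A$, or $w=1$ when $A$ is bounded, we get the exact dependence on the $A_p$ characteristic.

\begin{corollary}\label{c.Ap}
For $1<p<\infty$, $0<r\le q\le\infty$ and $A\ge1$,
\begin{gather*}
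\sup_{[w]_{A_p}\le A}\norm{G_\alpha}_{L^{p,r}(w)\to L^{p,q}(w)}\simeq
\begin{cases}A^\theta(1+\log A)^{1/2}&(p,q)=(2,\infty),\\ A^\theta&\text{otherwise},\end{cases}\\
\text{where}\quad\theta=\max\Bigl\{\frac12,\ \frac1p+\frac1{(p-1)\max\{p,q\}}\Bigr\}+\frac d{p-1}.
\end{gather*}
\end{corollary}

Let us compare these statements with earlier ones. Lacey and Scurry \cite{LS} bounded the weak-type norm of
$G_\alpha$, for $1<p<3$, by $[w]_{A_p}^{\max\{1/2,1/p\}}$, with an extra factor $1+\log[w]_{A_p}$ when $p\ge2$.
Domingo-Salazar, Lacey and Rey \cite{DLR} lowered this factor to $(1+\log u)^{1/2}$. Hyt\"onen and Li \cite{HL}
removed it for $p\ne2$, proving
\[
\norm{G_\alpha}_{L^p(w)\to L^{p,\infty}(w)}\lesssim[w]_{A_p}^{1/p}u^{(1/2-1/p)_+}.
\]
Os\k{e}kowski \cite{O} has recently shown, for the dyadic square function, that the square root of the logarithm is
needed at $p=2$. For the strong type, Lerner \cite{L} found the sharp power
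$\max\{\frac12,\frac1{p-1}\}$ of $[w]_{A_p}$, and Lacey and Li \cite{LL} refined his bound to
\[
\norm{G_\alpha}_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{1/p}\bigl(u^{(1/2-1/p)_+}+v^{1/p}\bigr).
\]
Versions of the mixed bounds on filtered spaces are in \cite{GL}.

These upper bounds amount to the cases $\#K=1$ and $K=\mathbb Z$ of \eqref{e.levels}. For a general $K$ they give the
factor $\min\{\phi_p\cdot\#K,\ \phi_p+v\}$. When $p<2$ this is already \eqref{e.levels}. When $p\ge2$,
Theorem~\ref{t.levels} replaces the product $\phi_p\cdot\#K$ by a sum.

At $p=2$, it follows that the bound of \cite{DLR} for one level controls the sum over any $O(1+\log u)$ levels.
It also follows that, with $C=C(n,\alpha)$, the estimate without a logarithm,
\[
4^kw\{G_\alpha f>2^k\}\le C[w]_{A_2}\norm f_{L^2(w)}^2,
\]
holds for all but $O(1+\log u)$ integers $k$. For $2<p<3$, Corollary~\ref{c.Ap} says that
\[
\norm{G_\alpha}_{L^p(w)\to L^{p,q}(w)}\lesssim[w]_{A_p}^{1/2}\quad\text{for all }w\in A_p
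\quad\Longleftrightarrow\quad q\ge\frac{2p}{(p-1)(p-2)} .
\]
Interpolation between the known weak and strong bounds gives a power above $\frac12$ for every finite $q$.

For the maximal function, Accomazzo, Duoandikoetxea, Nieraeth, Ombrosi and P\'erez \cite{ADNOP} proved the bound
$[w]_{A_p}^{1/p}v^{1/\min\{p,q\}}$ on $L^{p,q}(w)$. Theorem~\ref{t.lorentz} has the same form when $p<2$ and $r=q$.
Finally, for $r\le p$ our examples are indicator functions, so the restricted weak type
$L^{2,1}(w)\to L^{2,\infty}(w)$ carries the full logarithm. By contrast, Ivanisvili, Mozolyako and Volberg \cite{IMV}
showed that the dyadic square function needs no logarithm on inputs of the form $\sigma\one_E$.

\section{Proof of Theorem \ref{t.levels}}

We pass to a positive dyadic model. A collection $\mathcal S$ of cubes from one dyadic grid is called \emph{sparse} if
\[
\Bigl|\bigcup\{Q'\in\mathcal S: Q'\subsetneq Q\}\Bigr|\le\tfrac14|Q|,\qquad Q\in\mathcal S .
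\]
Put $(T_{\mathcal S}f)^2=\sum_{Q\in\mathcal S}\avg{|f|}_Q^2\one_Q$. We use the pointwise form of Lerner's estimate:
if $f$ is bounded with compact support, there are at most $C_n$ sparse collections $\mathcal S_j$ such that
$G_\alpha f\le C_{n,\alpha}\sum_jT_{\mathcal S_j}f$ almost everywhere. See \cite[Lemma 2.1]{LL} and
\cite[\S5]{ZK}. (The customary constant $\frac12$ becomes $\frac14$ on separating even and odd generations.)

For any $f\in L^p(w)$, the truncations $f_j=f\one_{\{|f|\le j,\,|x|\le j\}}$ satisfy
$G_\alpha f\le\liminf G_\alpha f_j$. So by Fatou's lemma and monotone convergence, the next theorem remains true
with $G_\alpha$ in place of $T$, and for all $f\in L^p(w)$.

\begin{theorem}\label{t.sparse}
Let $\mathcal S$ be finite and sparse, $T=T_{\mathcal S}$, and $f\ge0$. Then
\begin{gather*}
\sum_{k\in K}2^{kp}w\{Tf>2^k\}\lesssim[w]_{A_p}\bigl(\Phi_p+\min\{\#K,v\}\bigr)\norm f_{L^p(w)}^p,\\
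\text{where}\quad\Phi_p=u^{(p/2-1)_+}\min\bigl\{v,\ 1+\log u,\ 1+|p-2|^{-1}\bigr\}.
\end{gather*}
The implied constant is uniform for $p$ in compact subsets of $(1,\infty)$.
\end{theorem}

As $\Phi_p\simeq\phi_p$ for fixed $p$, this contains Theorem~\ref{t.levels}. The uniformity in $p$, which all
constants in this section share, is needed for Theorem~\ref{t.lorentz}.

Write $a=[w]_{A_p}$. The sets $Q\setminus\bigcup\{Q'\in\mathcal S:Q'\subsetneq Q\}$, $Q\in\mathcal S$, are disjoint and
have measure at least $\frac34|Q|$. Hence, for a weight $\mu$ and a cube $R$,
\begin{equation}\label{e.carl}
\sum_{Q\in\mathcal S,\ Q\subset R}\mu(Q)\le2\int_RM(\mu\one_R)\,dx\le2[\mu]_{A_\infty}\mu(R).
\end{equation}

Let $N=\sum_{Q\in\mathcal T}\one_Q$ be the counting function of some $\mathcal T\subset\mathcal S$. For an integer $i\ge0$,
the set $\{N>i\}$ is the disjoint union of the cubes of generation $i+1$ of $\mathcal T$. By sparseness,
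\begin{equation}\label{e.leb}
|\{N>i\}|\le4^{-i}|\{N>0\}| .
\end{equation}
Set $\nu=\lceil4u\rceil$. Chebyshev's inequality and \eqref{e.carl}, applied on each cube of generation $i+1$, give
$w\{N>i+\nu\}\le\frac12w\{N>i\}$. Therefore
\begin{equation}\label{e.JN}
w\{N>i\nu\}\le2^{1-i}w\{N>\nu\}\le2^{1-i}\nu^{-1}\sum_{Q\in\mathcal T}w(Q),\qquad i\ge1 .
\end{equation}

Throughout the section, $g=f/\sigma$ and $g_Q=\sigma(Q)^{-1}\int_Qg\,d\sigma$. Thus
$\avg f_Q=g_Q\avg\sigma_Q$ and $\norm g_{L^p(\sigma)}=\norm f_{L^p(w)}$.

\subsection{The case of one level}

The argument here is that of \cite{LS} and \cite{DLR}, arranged so that the constants stay bounded near $p=2$.

\begin{lemma}\label{l.one}
For all $\lambda>0$ we have $\lambda^pw\{Tf>\lambda\}\lesssim a\,\Phi_p\norm f_{L^p(w)}^p$.
\end{lemma}

\begin{proof}
By homogeneity, take $\lambda^2=2$. For $\ell\in\mathbb Z$ let $\mathcal S_\ell$ consist of the $Q\in\mathcal S$ with
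$2^{-\ell-1}<\avg f_Q\le2^{-\ell}$. Let $N_\ell$ be its counting function, and
$x_\ell=2^{-\ell p}\sum_{Q\in\mathcal S_\ell}w(Q)$. We claim that
\begin{equation}\label{e.x}
\sup_\ell x_\ell\lesssim a\norm f_{L^p(w)}^p,\qquad\sum_\ell x_\ell\lesssim av\norm f_{L^p(w)}^p .
\end{equation}
For $Q\in\mathcal S_\ell$, let $E(Q)$ be what is left of $Q$ after the smaller cubes of $\mathcal S_\ell$ are deleted.
The integral of $f$ over the deleted part is at most $2^{-\ell}|Q|/4$. So H\"older's inequality gives
\[
2^{-(\ell+2)p}w(Q)\le\avg{f\one_{E(Q)}}_Q^p\,w(Q)\le a\int_{E(Q)}f^p\,dw .
\]
The sets $E(Q)$, $Q\in\mathcal S_\ell$, are disjoint, and the first claim follows. For the second,
\[
\sum_\ell x_\ell\lesssim\sum_{Q\in\mathcal S}\avg f_Q^p\,w(Q)\le a\sum_{Q\in\mathcal S}g_Q^p\,\sigma(Q)
\lesssim av\norm g_{L^p(\sigma)}^p,
\]
by \eqref{e.carl} for $\sigma$ and the dyadic Carleson embedding theorem.

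Choose $\ell_0$ with $\nu\le4^{\ell_0}<4\nu$. Since $(Tf)^2\le\sum_\ell4^{-\ell}N_\ell$, at a point where $(Tf)^2>2$ one of
three things happens: $N_\ell>0$ for some $\ell<0$; or $\sum_{\ell=0}^{\ell_0}4^{-\ell}N_\ell>1$; or
$N_{\ell_0+j}>2^j\nu$ for some $j\ge1$. By Chebyshev's inequality and \eqref{e.JN}, $w\{(Tf)^2>2\}$ is at most
\[
\sum_{\ell<0}2^{\ell p}x_\ell+\sum_{\ell=0}^{\ell_0}2^{\ell(p-2)}x_\ell
+\frac{2^{\ell_0p}}\nu\sum_{j\ge1}2^{1-2^j+jp}x_{\ell_0+j}.
\]
The first and last terms are $\lesssim u^{(p/2-1)_+}\sup_\ell x_\ell$. In the middle term, the largest coefficient is
$\lesssim u^{(p/2-1)_+}$, and the sum of the coefficients is
\[
\lesssim u^{(p/2-1)_+}\min\{1+\log u,\ 1+|p-2|^{-1}\}.
\]
Now use the better of the two bounds in \eqref{e.x}.
\end{proof}

\subsection{The case of the dual weight}

When the input is $\sigma$, the characteristic $u$ plays no role. For one level and $p=2$, the next lemma is a
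sparse counterpart of an estimate in \cite{IMV}.

\begin{lemma}\label{l.test}
Let $F\in\mathcal S$, $c>0$, and $U=c\bigl[\sum_{Q\in\mathcal S,\,Q\subset F}\avg\sigma_Q^2\one_Q\bigr]^{1/2}$. Then
\[
\sum_{k\in K}2^{kp}w\{U>2^k\}\lesssim a\min\{\#K,v\}\,c^p\sigma(F).
\]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, let $N_j$ now count the cubes $Q\in\mathcal S$ with $Q\subset F$ and
$2^{j-1}<c\avg\sigma_Q\le2^j$. Put $\mu_j=c^{-1}2^j|\{N_j>0\}|$. Summing over the maximal such cubes gives
$\mu_j\le2\sigma(F)$. Since $cM(\sigma\one_F)>2^{j-1}$ on $\{N_j>0\}$, we also have
$\sum_j\mu_j\le4\int_FM(\sigma\one_F)\le4v\sigma(F)$. Hence
\begin{equation}\label{e.mu}
\sum_{k\in K}\mu_{k-l}\le4\min\{\#K,v\}\,\sigma(F),\qquad l\in\mathbb Z .
\end{equation}
A cube counted by $N_j$ has $\avg w_Q\le a(c2^{1-j})^{p-1}$, and $\{N_j>i\}$ is a disjoint union of such cubes.
So \eqref{e.leb} yields
\[
w\{N_j>i\}\lesssim a\,c^p\,2^{-jp}4^{-i}\mu_j,\qquad i\ge0 .
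\]
Let $i_l=2^l$ for $l\ge1$, and $i_l=0$ for $l\le0$. If $N_{k-l}(x)\le i_l$ for every $l$, then
$U(x)^2\le\sum_{l\ge1}4^{k-l}2^l=4^k$. It follows that
\[
2^{kp}w\{U>2^k\}\lesssim a\,c^p\sum_{l\in\mathbb Z}2^{lp}4^{-i_l}\mu_{k-l}.
\]
Sum over $k\in K$, and use \eqref{e.mu} together with $\sum_l2^{lp}4^{-i_l}\lesssim1$.
\end{proof}

\subsection{The general case}

We will apply Lemma~\ref{l.one} at each level to a different function, in such a way that the $p$th powers
of the norms of these functions are summable. The combination of level sets with principal cubes is in the spirit of
Sawyer \cite{S}.

The collection $\mathcal F$ of principal cubes contains the maximal cubes of $\mathcal S$ and, along with each member $F$,
the maximal $Q\in\mathcal S$ such that $Q\subset F$ and $g_Q>2g_F$. The numbers $g_F$ grow geometrically along
a chain. So the bound for the dyadic maximal function of the measure $\sigma$ gives
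\begin{equation}\label{e.princ}
\sum_{F\in\mathcal F}g_F^p\,\sigma(F)\lesssim\norm f_{L^p(w)}^p .
\end{equation}
Let $\pi Q$ be the smallest principal cube containing $Q\in\mathcal S$, and define
\[
T_F^2=\sum_{Q:\,\pi Q=F}\avg f_Q^2\one_Q,\qquad
s(F)=\sum_{Q\in\mathcal S,\ Q\supsetneq F}\avg f_Q^2 .
\]
If $\pi Q=F$, then $\avg f_Q\le2g_F\avg\sigma_Q$. Lemma~\ref{l.test} with $c=4g_F$, and then \eqref{e.princ}, show that
\begin{equation}\label{e.first}
\sum_{F\in\mathcal F}\sum_{k\in K}2^{kp}w\{T_F>2^{k-1}\}\lesssim a\min\{\#K,v\}\norm f_{L^p(w)}^p .
\end{equation}

Next, sort the principal cubes by the size of $s(F)$:
\[
\mathcal F_k=\{F\in\mathcal F:4^{k-1}<s(F)\le4^k\},\qquad f_k=\sigma\cdot\max_{F\in\mathcal F_k}g_F\one_F ,
\]
with $f_k=0$ if $\mathcal F_k$ is empty. We have $\norm{f_k}_{L^p(w)}^p\le\sum_{F\in\mathcal F_k}g_F^p\sigma(F)$, and the
collections $\mathcal F_k$ are disjoint. By Lemma~\ref{l.one} and \eqref{e.princ},
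\begin{equation}\label{e.second}
\sum_{k\in\mathbb Z}2^{kp}w\{Tf_k>2^{k-2}\}\lesssim a\,\Phi_p\norm f_{L^p(w)}^p .
\end{equation}
Theorem~\ref{t.sparse} follows from \eqref{e.first}, \eqref{e.second} and the inclusion
\[
\{Tf>2^k\}\subset\{Tf_k>2^{k-2}\}\cup\bigcup_{F\in\mathcal F}\{T_F>2^{k-1}\}.
\]

To prove the inclusion, suppose that $Tf(x)>2^k$, while $T_F(x)\le2^{k-1}$ for all $F$. List the principal cubes
containing $x$ as $F_1\supsetneq\dots\supsetneq F_m$, and put $s_i=\sum_{j<i}T_{F_j}(x)^2$. Then $s_1=0$,
$s_i=s(F_i)$ for $i\le m$, and $s_{m+1}=Tf(x)^2>4^k$. Let $i$ be the first index with $s_i>4^{k-1}$, and $i'$ the
first with $s_{i'}>4^k$. The increments are at most $4^{k-1}$, so $s_i\le2\cdot4^{k-1}$. The cubes
$F_i,\dots,F_{i'-1}$ belong to $\mathcal F_k$, whence
\[
\sum_{F\in\mathcal F_k}T_F(x)^2\ge s_{i'}-s_i>2\cdot4^{k-1}.
\]
If $\pi Q=F\in\mathcal F_k$, then $\avg f_Q\le2g_F\avg\sigma_Q\le2\avg{f_k}_Q$. So the left side is at most $4\,Tf_k(x)^2$,
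and $Tf_k(x)>2^{k-2}$, as required.

\begin{remark}
In terms of $g$, this section uses no relation between the two weights other than
$\avg w_Q\avg\sigma_Q^{p-1}\le a$. Thus \eqref{e.levels} holds for any pair $w,\sigma\in A_\infty$ with this property, on
replacing $f$, $[w]_{A_p}$ and $\norm f_{L^p(w)}$ by $g\sigma$, $a$ and $\norm g_{L^p(\sigma)}$.
\end{remark}

\section{Proof of Theorem \ref{t.lorentz}}

We interpolate between two exponents very close to $p$. Set $\rho=\max\{1,q/p\}$. The lemma below is the
Marcinkiewicz argument, with attention to the constant.

\begin{lemma}\label{l.interp}
Let $H\ge1$ be an integer and $\varepsilon=1/H<p-1$. Assume that, for $s=p\pm\varepsilon$ and all $f$,
\begin{equation}\label{e.hyp}
\bigl\lVert\bigl(2^{ks}w\{G_\alpha f>2^k\}\bigr)_k\bigr\rVert_{\ell^\rho}\le M_\pm\int|f|^s\,dw .
\end{equation}
Then $\norm{G_\alpha}_{L^{p,r}(w)\to L^{p,q}(w)}^p\lesssim(M_+M_-)^{1/2}H^{pd}$.
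\end{lemma}

\begin{proof}
For $\beta>0$, the sublinear operator $G=\beta G_\alpha$ satisfies \eqref{e.hyp} with constants
$\beta^{p\pm\varepsilon}M_\pm$. Choose $\beta$ so that both equal $M_0=\beta^p(M_+M_-)^{1/2}$. It suffices to
prove the bound $M_0H^{pd}$ for $G$.

Put $c_k=2^{kp}w\{Gf>2^k\}$ and $\Lambda_l=\{k\in\mathbb Z:lH\le k<(l+1)H\}$, and let
\[
Y_l=\norm c_{\ell^\rho(\Lambda_l)},\qquad X_i=\int_{\{2^{iH}<|f|\le2^{(i+1)H}\}}|f|^p\,dw .
\]
Fix $l$, and split $f=f'+f''$ with $f'=f\one_{\{|f|\le2^{lH}\}}$. For $k\in\Lambda_l$ we have $2^{k\varepsilon}\simeq2^l$.
Applying the hypothesis to $2f'$ and to $2f''$, we get
\[
Y_l\lesssim M_0\Bigl(2^{-l}\int|f'|^{p+\varepsilon}dw+2^l\int|f''|^{p-\varepsilon}dw\Bigr)
\lesssim M_0\sum_i2^{-|l-i|}X_i .
\]
Convolution with $2^{-|l|}$ is bounded on $\ell^{q/p}$, and $r\le q$. Thus
$\norm Y_{\ell^{q/p}}\lesssim M_0\norm X_{\ell^{r/p}}$. Also $X_i\lesssim\sum_{k\in\Lambda_i}2^{kp}w\{|f|>2^k\}$.
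H\"older's inequality on each $\Lambda_l$ now gives
\[
\norm{Gf}_{L^{p,q}(w)}^p\le H^{(p/q-1)_+}\norm Y_{\ell^{q/p}},\qquad
\norm X_{\ell^{r/p}}\lesssim H^{(1-p/r)_+}\norm f_{L^{p,r}(w)}^p .
\]
The two exponents of $H$ add up to $pd$.
\end{proof}

\subsection{The choice of the two exponents}

By the reverse H\"older inequality of Hyt\"onen and P\'erez \cite[Theorem 2.3]{HP}, there is $0<c_n\le1$ such that
\[
\avg{\sigma^{1+\eta}}_Q^{1/(1+\eta)}\le2\avg\sigma_Q\quad\text{for all cubes }Q,\qquad\eta=c_n/v .
\]
Take $H=\lceil Ch_p\rceil$, where $C=C(n,p)\ge1$ is so large that $\varepsilon\le(p-1)\eta/4$ and, if $p\ne2$, also
$\varepsilon\le|p-2|/2$. We claim that for $s=p\pm\varepsilon$,
\begin{equation}\label{e.stable}
[w]_{A_s}\lesssim[w]_{A_p},\qquad[w^{1-s'}]_{A_\infty}\lesssim v .
\end{equation}

Indeed, $w^{1-s'}=\sigma^t$ with $t=\frac{p-1}{s-1}$, and $|t-1|\le\eta/2$. Hence
$\avg{\sigma^t}_Q^{s-1}\le(2\avg\sigma_Q)^{p-1}$, which is the first claim. Next,
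\[
\avg\sigma_Q^2\le\avg{\sigma^t}_Q\avg{\sigma^{2-t}}_Q\le4\avg{\sigma^t}_Q\avg\sigma_Q^{2-t}.
\]
With $b=(1+\eta)/t\ge1+\eta/3$, this gives $\avg{\sigma^{tb}}_Q^{1/b}\le4\avg\sigma_Q^t\le16\avg{\sigma^t}_Q$.
The norm of $M$ on $L^b$ is $\lesssim b'\lesssim v$. So $\avg{M(\sigma^t\one_Q)}_Q\lesssim v\avg{\sigma^t}_Q$,
which is the second claim.

By \eqref{e.stable} and Theorem~\ref{t.sparse}, in its form for $G_\alpha$, the numbers
\[
c_k=\frac{2^{ks}w\{G_\alpha f>2^k\}}{C'[w]_{A_p}\int|f|^s\,dw}
\quad\text{satisfy}\quad\sum_{k\in K}c_k\le\Phi_s+\min\{\#K,v\}
\]
for all $K$ and a suitable constant $C'$. Here $\Phi_s$ is formed with the original $u$ and $v$.
If $K$ is finite and $c_k>2$ on $K$, then $\#K\le\frac12\sum_Kc_k$. So the terms larger than $2$ have sum at
most $2\Phi_s$. The other terms are at most $2$, and have sum at most $\Phi_s+v$. Hence
$\norm c_{\ell^\rho}\lesssim\Phi_s+v^{1/\rho}$, and \eqref{e.hyp} holds with
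\[
M_\pm\simeq[w]_{A_p}\bigl(\Phi_{p\pm\varepsilon}+v^{1/\rho}\bigr).
\]

\subsection{The three ranges of $p$}

Since $p\rho=\max\{p,q\}$ and $H\simeq h_p$, Theorem~\ref{t.lorentz} follows from Lemma~\ref{l.interp} once we check that
\begin{equation}\label{e.gm}
(M_+M_-)^{1/2}\lesssim[w]_{A_p}\bigl(\phi_p+v^{1/\rho}\bigr).
\end{equation}

If $p<2$, then $\Phi_{p\pm\varepsilon}\lesssim1$. If $p=2$, then $H\ge\log u$, so $u^\varepsilon\le e$ and
$\Phi_{2\pm\varepsilon}\lesssim\phi_2$. In both cases \eqref{e.gm} is clear.

If $p>2$, then $\Phi_{p\pm\varepsilon}\simeq\phi_p\,u^{\pm\varepsilon/2}$. When $\log u\le v$ we again have $u^\varepsilon\le e$.
Otherwise
\[
v^{1/\rho}\le\log u\lesssim u^{(p-2)/4}\le\phi_p\,u^{-\varepsilon/2}.
\]
Then $M_\pm\simeq[w]_{A_p}\phi_p\,u^{\pm\varepsilon/2}$, and the powers of $u^\varepsilon$ cancel in \eqref{e.gm}.

\section{Examples}

We prove Theorem~\ref{t.sharp}. The weight is a truncated power weight, into which scaled copies of the whole
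weight are inserted. The power singularity accounts for $v$, and the repetition for $u$. The mechanism behind
the logarithm at $p=2$, a sum of independent increments equal to $4^k$ with probability about $4^{-k}$, is the one in
Os\k{e}kowski's dyadic example \cite{O}.

\subsection{Reduction to the line}

A weight $w$ on $\mathbb R$ gives the weight $w(x_1)$ on $\mathbb R^n$, and none of the three characteristics increases.
Given $f\ge0$ on $\mathbb R$, put $\tilde f(x)=f(x_1)\one_{[-2D,2D]^{n-1}}(x')$ with $D$ large.
Call $I_1,\dots,I_N$ a \emph{chain for $f$ at $x_1$} if these intervals contain $x_1$, if $|I_{j+1}|\le\frac12|I_j|$, and if
$f=0$ almost everywhere on each left neighbor $I_j-|I_j|$.

\begin{lemma}\label{l.chain}
For such a chain with $|I_1|\le D$, and $x'\in[-D,D]^{n-1}$, we have
$G_\alpha\tilde f(x_1,x')^2\gtrsim\sum_j\avg f_{I_j}^2$.
\end{lemma}

\begin{proof}
Fix a Lipschitz function $\psi$ supported in $[-1,2]$, of integral zero, with $\psi\ge\one_{[0,1]}$ on $[0,2]$.
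Fix a Lipschitz function $\chi\ge0$ of integral one, supported in the unit ball of $\mathbb R^{n-1}$; it is omitted if $n=1$.
For $I=[z,z+\ell]$ in the chain, let
\[
\Psi(\xi)=\psi\bigl((\xi_1-z)/\ell\bigr)\,\chi\bigl((\xi'-x')/\ell\bigr).
\]
Then $\int\tilde f\,\Psi\ge\ell^n\avg f_I$, and $\Psi$ is supported within distance $3\ell$ of $x$.
If $|y-x|<\ell$ and $4\ell<t<8\ell$, a fixed multiple of $\zeta\mapsto\Psi(y-t\zeta)$ lies in $C_\alpha$, so that
$A_\alpha\tilde f(y,t)\gtrsim\avg f_I$. These regions lie in the cone over $x$, have measure $\simeq1$ for
$t^{-n-1}dy\,dt$, and are disjoint for different members of the chain.
\end{proof}

In passing from $\mathbb R$ to $\mathbb R^n$, the distribution function of $f$, and that of the lower bound in the lemma,
are both multiplied by a factor $\simeq D^{n-1}$. So we may work on the line.

\subsection{The weight}

Changing $u$ and $v$ by bounded factors, assume that $u\ge16$ and that $v\ge2$ is an integer.
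Take an integer $L$ with $v\le L\le2v$, and set
\[
m=\min\{u^{1/(p-1)},v\},\qquad\kappa=\lfloor m\rfloor,\qquad\delta=2^{-L}/v .
\]
Note that $a=u(v/m)^{p-1}$. On $\Omega=[-2,2]$ define
\[
\sigma_0(x)=\max\Bigl\{1,\ \frac1{m|x|},\ \frac{2^{-L}}{mx^2}\Bigr\}\quad\text{for }|x|\ge\delta,
\]
and $\sigma_0(x)=\sigma_0(\delta)=v/(m\delta)$ for $|x|\le\delta$. Let $w_0=\sigma_0^{1-p}$.
This function is even and nondecreasing in $|x|$, it equals $1$ for $|x|\ge1$, and $w_0(x/2)\simeq w_0(x)$.
It equals $\min\{1,(m|x|)^{p-1}\}$ for $|x|\ge2^{-L}$, and it is at most $u|x|^{p-1}$ for $|x|\ge\delta$.
Direct integration gives
\begin{equation}\label{e.profile}
\sigma_0(\Omega)\lesssim1+\frac Lm+\frac vm\lesssim\frac vm,\qquad w_0([0,\delta])=\frac{\delta^pu}a .
\end{equation}

For $1\le k\le\kappa$, let $\pi_k$ be the probabilities proportional to $2^{-kp}$, so that
$2^{-kp}\le\pi_k\le2^p2^{-kp}$. Put
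\[
b_k=2^{p+3}w_0(2^{-k}),\qquad\ell_k=\Bigl(1-\frac1u\Bigr)\frac{\pi_k}{b_k},\qquad J_k=[2^{-k},2^{-k}+4\ell_k].
\]
As $w_0(2^{-k})\ge2^{-k(p-1)}$, we have $J_k\subset[2^{-k},\frac32\cdot2^{-k}]$. So the $J_k$ are disjoint from each other
and from $[-2,\delta]$. Moreover, $\sum_k\ell_kb_k=1-\frac1u$, while
\[
\sum_{k=1}^\kappa\ell_kb_k^{1-p'}\le2^{-p-3}\sum_{k=1}^\kappa\pi_k\,\sigma_0(2^{-k})^p
\le\frac18\sum_{k=1}^\kappa\bigl(2^{-kp}+m^{-p}\bigr)\le\frac14 .
\]

Let $\tau_k$ be the increasing affine map of $\Omega$ onto $J_k$; its slope is $\ell_k$. Define $w$ on $\Omega$ by
\[
w=w_0\quad\text{off }\textstyle\bigcup_kJ_k,\qquad w\circ\tau_k=b_kw .
\]
We call $\tau_{k_1}\cdots\tau_{k_j}(\Omega)$ a \emph{copy of generation $j$}. The total length of these copies tends
to zero as $j\to\infty$, so $w$ is defined almost everywhere. Summing over the generations, we find
\begin{equation}\label{e.mass}
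2u\le w(\Omega)\le4u,\qquad\sigma(\Omega)\lesssim\frac vm,\qquad w(\tau_kE)=\Bigl(1-\frac1u\Bigr)\pi_k\,w(E)
\end{equation}
for measurable $E\subset\Omega$. A \emph{block} is the pair $(\Omega,w)$, carried to any other interval by an
increasing affine change of variable.

\begin{lemma}\label{l.char}
Let the weight $w$ on $\mathbb R$ consist of finitely many blocks on disjoint intervals, possibly with different values
of $L$, and let $w=1$ elsewhere. Then \eqref{e.char} holds, with constants independent of the blocks.
\end{lemma}

\begin{proof}
We show that each interval $I$ satisfies $\avg w_I\avg\sigma_I^{p-1}\lesssim a$, and that
\begin{equation}\label{e.quant}
\avg w_I\le Cu\,w(x),\qquad\avg\sigma_I\le Cv\,\sigma(x)
\end{equation}
for all $x$ in a subset of $I$ of measure at least $|I|/16$. This is enough. Indeed, \eqref{e.quant} and the weak
$(1,1)$ inequality for $M$ give, for any interval $I_0$,
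\[
|\{x\in I_0:M(w\one_{I_0})>\lambda\}|\lesssim|\{x\in I_0:Cu\,w>\lambda\}| .
\]
Integration in $\lambda$ yields $[w]_{A_\infty}\lesssim u$, and the same argument applies to $\sigma$.

Say that $I$ is \emph{regular at height $c$} if $w\simeq c$ on at least a quarter of $I$, and
\[
\avg w_I\lesssim uc,\qquad\avg\sigma_I\lesssim(v/m)\,c^{1-p'}.
\]
A regular interval has the properties we want. A subinterval of $\Omega$ containing an endpoint of $\Omega$ is regular
at height $1$, by \eqref{e.mass} and because $w=1$ for $1\le|x|\le2$. If $I$ is not contained in a block, it splits
into images of such subintervals and intervals on which $w=1$. So it is regular at height $1$.

If $I$ is contained in a block, pass to the smallest copy containing it. The properties we want are unchanged by
affine maps, and by multiplying $w$ by a constant. So assume that $I\subset\Omega$, and that no $J_k$ contains $I$. Let
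$R=\max\{\delta,\sup_I|x|\}$ and $c=w_0(R)$.

Suppose that $R=\delta$ or $|I|\le R/2$. Then $w_0\simeq c$ on $I$. If $I$ meets $J_k$, then $b_k\simeq c$, and
$I\cap J_k$ contains an endpoint of $J_k$. Thus $I$ splits into intervals regular at height $c$, and is itself regular.

Suppose finally that $R>\delta$ and $|I|>R/2$. Then $I$ contains one of the intervals $\pm[R/2,R]$. This interval lies
in no $J_k$, so it is regular by the previous case. As $|I|\le2R$, we have $w\simeq c$ on at least $1/16$ of $I$.
Next, $w(J_k)\lesssim u2^{-kp}\le u2^{-k}w_0(2^{-k})$ by \eqref{e.mass}. Hence
\begin{gather*}
\avg w_I\lesssim w_0(R)+\frac1R\sum_{k:\,2^{-k}\le R}w(J_k)\lesssim u\min\{R^{p-1},c\},\\
\avg\sigma_I\lesssim\frac{\sigma(\Omega)}R\lesssim\frac v{mR}\le v\,c^{1-p'}.
\end{gather*}
These bounds give \eqref{e.quant}, and also $\avg w_I\avg\sigma_I^{p-1}\lesssim u(v/m)^{p-1}=a$.
\end{proof}

\subsection{One block}

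For an integer $1\le N\le u$, let $E\subset\Omega$ be the union of the intervals
$\tau_{k_1}\cdots\tau_{k_j}([0,\delta])$ with $0\le j<N$. By \eqref{e.profile} and \eqref{e.mass},
\begin{equation}\label{e.E}
0<w(E)\le N\delta^pu/a .
\end{equation}
Let $S_E(x)$ be the supremum of $\bigl[\sum_j\avg{\one_E}_{I_j}^2\bigr]^{1/2}$ over the chains for $\one_E$ at $x$ whose
members, together with their left neighbors, lie in $\Omega$.

For $1\le k\le v$, the interval $P_k=[0,2^{1-k}]$ has $\avg{\one_E}_{P_k}\ge2^{k-1}\delta$. Its left neighbor lies in
$\Omega$, and meets $E$ in a null set. The same is true of the image of $P_k$ in any copy of generation less than $N$.

\smallskip
\emph{Many levels.} Take $N=1$. We have $w(P_k)\gtrsim u2^{-kp}$ for $1\le k\le v$. For $k\le\kappa$, this holds
because $J_k\subset P_k$. For $\kappa<k\le v$ we have $m<k\le v$, so that $m^{p-1}=u$ and
$w(P_k)\ge2^{-k}w_0(2^{-k})=u2^{-kp}$. Since $S_E\ge2^{k-1}\delta$ on $P_k$, \eqref{e.E} gives
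\begin{equation}\label{e.many}
\lambda^pw\{S_E\ge\lambda\}\gtrsim a\,w(E),\qquad\lambda=2^j\delta,\quad0\le j<v .
\end{equation}

\smallskip
\emph{One large level.} Now let $N\le u$ be arbitrary. At each point of the copy $\tau_{k_1}\cdots\tau_{k_N}(\Omega)$,
the intervals $\tau_{k_1}\cdots\tau_{k_{j-1}}(P_{k_j})$, $1\le j\le N$, form a chain. So on this copy
\[
S_E^2\ge\frac{\delta^2}4\sum_{j=1}^N4^{k_j}.
\]
By \eqref{e.mass}, and since $(1-1/u)^N\ge\frac14$, the copy has $w$-measure at least $\frac u2\,\pi_{k_1}\cdots\pi_{k_N}$.

Regard the $k_j$ as independent random variables with law $(\pi_k)$. Put
\[
Y=\sum_{j=1}^N\min\{4^{k_j},N\},\qquad\mu=\mathbb E\min\{4^{k_1},N\}\ge1 .
\]
The mean of $Y$ is $N\mu$, and its variance is at most $N^2\mu\le(N\mu)^2$. By the Paley--Zygmund inequality,
$Y\ge N\mu/2$ with probability at least $\frac18$. Therefore $w\{S_E^2\ge\delta^2N\mu/8\}\gtrsim u$.
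If $p=2$ and $\sqrt u\le N\le u$, then
\[
\mu\ge\min\{\kappa,\lfloor\log_4N\rfloor\}\ge c_0\phi_2
\]
for an absolute constant $c_0>0$. Together with \eqref{e.E}, this proves
\begin{equation}\label{e.large}
\lambda^pw\{S_E\ge\lambda\}\gtrsim a\,\phi_p\,w(E)
\end{equation}
for the following choices of $N$ and $\lambda$:
\[
\begin{array}{lll}
p<2:&N=1,&\lambda=\delta/\sqrt8\,;\\[2pt]
p=2:&\sqrt u\le N\le u,&\lambda=\delta\sqrt{c_0N\phi_2/8}\,;\\[2pt]
p>2:&N=\lfloor u\rfloor,&\lambda=\delta\sqrt{N/8}\,.
\end{array}
\]

By Lemmas~\ref{l.chain} and~\ref{l.char}, the inequalities \eqref{e.many} and \eqref{e.large} give the lower bounds
$a\min\{j,v\}$ and $a\phi_p$ in the last assertion of Theorem~\ref{t.sharp}. The larger of the two proves that assertion.

\subsection{Several blocks}

A \emph{system of type $(h,b,\Theta)$} is a list of blocks with sets $E_1,\dots,E_h$ as above, such that for some
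$\lambda_0>0$,
\[
\lambda^pw\{S_{E_i}\ge\lambda\}\gtrsim\Theta\,w(E_i),\qquad\lambda=2^{i+j}\lambda_0,\quad1\le i\le h,\quad0\le j<b .
\]
Taking $L=2v-i$ in \eqref{e.many} gives a system of type $(v,v,a)$. The same choice in \eqref{e.large} gives one of
type $(v,1,a\phi_p)$. For $p=2$, we may instead fix $L$, and let $N$ run through the powers of $4$ in
$[\sqrt u,u]$, of which there are $\simeq\log u$. So for every $p$ there is a system of type $(h,1,a\phi_p)$ with $h\simeq h_p$.

Dilating a block preserves the defining inequality, and lets us prescribe $w(E_i)$. Place the blocks on disjoint
intervals, as in Lemma~\ref{l.char}. If $f=\sum_i\beta_i\one_{E_i}$ with $\beta_i\ge0$, then Lemma~\ref{l.chain} bounds
$G_\alpha\tilde f$ below by a multiple of $\beta_iS_{E_i}$ over the $i$th block. We use three choices of $f$ to estimate
$\mathcal N=\norm{G_\alpha}_{L^{p,r}(w)\to L^{p,q}(w)}$.

\begin{itemize}
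\item[i.] The function $f=\one_{E_1}$ gives $\mathcal N\gtrsim\Theta^{1/p}b^{1/q}$.

\item[ii.] Arrange that $w(E_i)=2^{ip}$, and let $f=\sum_i2^{-i}\one_{E_i}$. Then $\norm f_{L^{p,r}(w)}\lesssim h^{1/r}$.
At each of the $b$ levels $\lambda=2^j\lambda_0$, every block contributes
$\lambda^pw\{2^{-i}S_{E_i}\ge\lambda\}\gtrsim\Theta$. Hence $\mathcal N\gtrsim\Theta^{1/p}b^{1/q}h^{1/p-1/r}$.

\item[iii.] Arrange that $w(E_i)=1$, and let $f=\sum_i\one_{E_i}$. Then $\norm f_{L^{p,r}(w)}\simeq h^{1/p}$.
The $i$th block contributes $\gtrsim\Theta$ at the level $2^i\lambda_0$. Hence $\mathcal N\gtrsim\Theta^{1/p}h^{1/q-1/p}$.
\end{itemize}

For the system of type $(h,1,a\phi_p)$, use (i) if $r\le p\le q$, (ii) if $r>p$, and (iii) if $q<p$. In each case
\[
\mathcal N\gtrsim a^{1/p}\phi_p^{1/p}h_p^{\,d}.
\]
For the system of type $(v,v,a)$, use (i) if $r\le p$, and (ii) if $r>p$. This gives
\[
\mathcal N\gtrsim a^{1/p}v^{1/\max\{p,q\}}v^d .
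\]
These bounds are comparable to the two terms of $a^{1/p}B(u,v)$, unless $p=2$ and $v<\log u$. In that case
$\phi_2=v$, and the first term of $B$ dominates the second. So one of the two systems always gives
$\mathcal N\gtrsim a^{1/p}B(u,v)$, and Theorem~\ref{t.sharp} is proved.

\begin{remark}
The condition $r\le q$ is necessary even for $w=1$. Take $f=\sum_{i=1}^h2^{-i}\one_{I_i}$, with widely separated
intervals of lengths $|I_i|=2^{ip}$. Lemma~\ref{l.chain} then gives $\mathcal N\gtrsim h^{1/q-1/r}$ for every $h$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADNOP} N.~Accomazzo, J.~Duoandikoetxea, Z.~Nieraeth, S.~Ombrosi and C.~P\'erez,
\emph{Weighted Lorentz spaces: sharp mixed $A_p$--$A_\infty$ estimate for maximal functions}, available on arXiv.

\bibitem{DLR} C.~Domingo-Salazar, M.~Lacey and G.~Rey,
\emph{Borderline weak type estimates for singular integrals and square functions},
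Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.

\bibitem{GL} F.~Gon\c{c}alves and E.~Lorist,
\emph{Sharp mixed $A_p$--$A_\infty$ estimates for sparse operators on filtered and nonhomogeneous measure spaces},
arXiv:2609.20531.

\bibitem{HL} T.~Hyt\"onen and K.~Li,
\emph{Weak and strong $A_p$--$A_\infty$ estimates for square functions and related operators},
Proc. Amer. Math. Soc. \textbf{146} (2018), 2497--2507.

\bibitem{HP} T.~Hyt\"onen and C.~P\'erez,
\emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

\bibitem{IMV} P.~Ivanisvili, P.~Mozolyako and A.~Volberg,
\emph{Strong weighted and restricted weak weighted estimates of the square function}, arXiv:1804.06869.

\bibitem{LL} M.~Lacey and K.~Li,
\emph{On $A_p$--$A_\infty$ type estimates for square functions}, Math. Z. \textbf{284} (2016), 1211--1222.

\bibitem{LS} M.~Lacey and J.~Scurry,
\emph{Weighted weak type estimates for square functions}, arXiv:1211.4219.

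\bibitem{L} A.~Lerner,
\emph{Sharp weighted norm inequalities for Littlewood--Paley operators and singular integrals},
Adv. Math. \textbf{226} (2011), 3912--3926.

\bibitem{O} A.~Os\k{e}kowski,
\emph{On the weighted weak-type constant for the dyadic square function}, arXiv:2609.14430.

\bibitem{S} E.~Sawyer,
\emph{A characterization of two weight norm inequalities for fractional and Poisson integrals},
Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{W} M.~Wilson,
\emph{The intrinsic square function}, Rev. Mat. Iberoam. \textbf{23} (2007), 771--791.

\bibitem{ZK} P.~Zorin-Kranich,
\emph{Intrinsic square functions with arbitrary aperture}, arXiv:1605.02936.

\end{thebibliography}

\end{document}
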